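\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CW}{\widetilde{\mathcal W}}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\spadesuit$}

\begin{document}

\title{Graphon diffusions are population dynamics:\\ structure, rigidity and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diffusions of large dense graphs have been constructed from models in population genetics. This paper proves a converse. We consider an \emph{arbitrary} diffusion on the space of graphons whose generator maps subgraph densities to continuous functions. At every finite weighted graph the generator is a sum of four terms: resampling, selection and mutation of vertices, and flips of single edges. At every stochastic block model the noise acts on the masses of the blocks only, never on the connection probabilities. For generators of finite range the corresponding statement holds at every graphon. In this sense there is no Brownian motion on the space of graphons.

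We then give the \emph{complete list} of graphon diffusions under which the law of each finite sample evolves autonomously. They are parametrised by four resampling rates, two flip rates and a L\'evy measure on $[0,1]^2$. Each solves a well-posed martingale problem and is the limit of an explicit Moran model on finite graphs. Each is either a deterministic flow or, from any initial state, takes its values at all positive times in the set of $\{0,1\}$-valued graphons, the \emph{graphemes} of Greven, den Hollander, Klimovsky and Winter.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s.intro}

A large dense graph is described, to leading order, by a graphon. When the graph evolves at random by small steps, its graphon may follow a diffusion. Several such diffusions have been built from models in population genetics. Our goal is to go in the opposite direction: we start from a diffusion on the space of graphons, with no underlying model, and determine what it can be.

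Below we explain the problem (Section~\ref{ss.need}), look at an example (Section~\ref{ss.example}), define the processes under study (Section~\ref{ss.def}), preview the answer (Section~\ref{ss.dyn}), describe the tools (Section~\ref{ss.tools}) and outline the paper (Section~\ref{ss.outline}).

\subsection{The need for a classification}\label{ss.need}

Exchangeable Markov processes on countable graphs only give graphon paths of locally bounded variation \cite{Cra16}. Athreya, den Hollander and R\"ollin \cite{AHR21} obtained diffusive paths by letting the vertices carry types that are subject to resampling. Greven, den Hollander, Klimovsky and Winter \cite{GHKWa,GHKWb} pointed out that a general theory was missing. They characterised a class of such processes by martingale problems, on a state space of \emph{graphemes}, and found duals and non-trivial equilibria. F\'eray and Rivera-Lopez \cite{FR25} constructed Feller diffusions on the whole space of graphons from vertex duplication.

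These constructions raise three questions.
\begin{itemize}
\item Is population dynamics one source of graphon diffusions among many, or the only one? Can the edges carry noise of their own?
\item Which graphon diffusions have a dual on finite graphs?
\item Are graphemes a convenient choice of state space, or are they forced by the dynamics?
\end{itemize}

\subsection{An example}\label{ss.example}

\begin{example}[Moving masses and moving edges]\label{ex.two}
Let $Y$ be a Wright--Fisher diffusion on $[0,1]$. Two graphon-valued processes appear in \cite{AHR21}. In the first, the state consists of two disjoint cliques with masses $Y_t$ and $1-Y_t$. In the second, it is the constant graphon with value $Y_t$. Both are Markov processes with continuous paths. The first extends to all graphons, with a generator that maps subgraph densities to continuous functions. We will see that the second has no such extension.\fin
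\end{example}

\subsection{Definition of graphon diffusions}\label{ss.def}

Let $\G_n$ be the set of simple graphs on $[n]$. We identify $A\in\G_n$ with its adjacency matrix, call $A_{uv}\in\{0,1\}$ the \emph{state} of the pair $uv$, and write $A^{uv}$ for the graph in which this state is flipped. Let $(\CW,\delta_\square)$ be the compact space of graphons with the cut distance. Finite graphs are viewed as elements of $\CW$. The \emph{sample} $G(n,W)\in\G_n$ is obtained by drawing independent uniform positions $\xi_1,\dots,\xi_n\in[0,1]$ and joining $u,v$ independently with probability $W(\xi_u,\xi_v)$. The \emph{polynomials} are the functions
\[
\Phi^{n,\varphi}(W)=\E\,\varphi(G(n,W)),\qquad \varphi\colon\G_n\to\R .
\]
For fixed $n$ they form a finite-dimensional space $\Pi_n$, spanned by the induced subgraph densities $t_F(W)=\PP(G(n,W)=F)$, $F\in\G_n$. The union $\Pi=\bigcup_n\Pi_n$ is a dense subalgebra of $C(\CW)$, and $G(n,W)\to W$ in probability; see \cite{Lov12}. By a \emph{grapheme} we mean a $\{0,1\}$-valued graphon. This is the coarsest of the three notions in \cite{GHKWa}.

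\begin{definition}[Diffusion operator]\label{d.op}
A linear map $L\colon\Pi\to C(\CW)$ is a \emph{diffusion operator} if for every $W\in\CW$ there is a process $X$ with continuous paths and $X_0=W$ such that $f(X_t)-\int_0^tLf(X_s)\,\dd s$ is a martingale for every $f\in\Pi$. Its \emph{noise} is
\[
\Gamma(f,g)=L(fg)-fLg-gLf ,
\]
so that $f(X)$ has quadratic variation $\int\Gamma(f,f)(X_s)\,\dd s$. We say that $L$ has \emph{range} $r\ge0$ if $L\Pi_n\subseteq\Pi_{n+r}$ for all $n$.\fin
\end{definition}

Uniqueness of solutions is not required. Continuity of $Lf$ is automatic for scaling limits in which the drift is determined by the limiting graphon (Corollary~\ref{c.limits}).

\begin{definition}[Consistent diffusion]\label{d.cons}
A \emph{consistent diffusion} is a time-homogeneous Markov process $X$ on $\CW$ with continuous paths, defined for every initial law, such that for all $n$ and $t$ the law of $G(n,X_t)$ depends on the initial law only through the law of $G(n,X_0)$.\fin
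\end{definition}

Consistency is the moment closure that underlies duality in neutral population models. The definition assumes neither a generator nor the Feller property.

\subsection{Dynamics of graphons}\label{ss.dyn}

We will show that every diffusion operator is built from the four mechanisms in Table~\ref{tab}. Only the first produces noise. For consistent diffusions there is no selection, and the other three mechanisms take an explicit form.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
\textbf{Mechanism}&\textbf{Order}&\textbf{Graph effect}\\\hline
Resampling&second&masses of vertex classes fluctuate\\
Selection&first&masses of vertex classes drift\\
Edge flips&first&single edges are added or removed\\
Mutation&first&single vertices receive new neighbourhoods\\\hline
\end{tabular}
\caption{\small The mechanisms available to a graphon diffusion.}\label{tab}
\end{table}

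\subsection{Tools}\label{ss.tools}

The proofs rest on three observations.
\begin{enumerate}
\item \textbf{Finite graphs are corners of $\CW$, and they are dense.} At a finite weighted graph the masses can move in both directions, but each edge can move in one direction only. We show that the edit distance to reweighted copies of the graph is bounded by a polynomial. It therefore grows like $t$ rather than $\sqrt t$.
\item \textbf{Symmetric graphs control the noise.} A block model is a limit of graphs whose automorphisms act transitively on each block. This removes every direction of noise except the masses of the blocks.
\item \textbf{Asymmetric graphs provide coordinates.} On a large random graph every rate can be read off from a subgraph density. Averaging the rates over the graph gives the parameters of a consistent diffusion.
\end{enumerate}
Earlier work, and the techniques borrowed from it, are described in Appendix~\ref{s.lit}.

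\subsection{Outline}\label{ss.outline}

\begin{itemize}
\item \textbf{Section~\ref{s.main}} states four theorems and their consequences.
\item \textbf{Section~\ref{s.poly}} prepares the test functions.
\item \textbf{Sections~\ref{s.structure}--\ref{s.state}} contain the proofs, one section for each theorem.
\item \textbf{Section~\ref{s.disc}} discusses the scope of the results.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s.main}

Sections~\ref{ss.rules}--\ref{ss.elem} introduce the rules and operators that appear in the statements. Section~\ref{ss.thms} contains the theorems and Section~\ref{ss.cons} their consequences.

\subsection{Evolution rules for finite graphs}\label{ss.rules}

A \emph{parameter} $\theta=(d,\kappa,\Lambda)$ consists of rates $d_{ee'}\ge0$ and $\kappa_e\ge0$, $e,e'\in\{0,1\}$, and a measure $\Lambda$ on $[0,1]^2\setminus\{0\}$ with $\int(\zeta_0+\zeta_1)\,\Lambda(\dd\zeta)<\infty$. Put $\gamma_e=d_{e0}+d_{e1}$. Let $Q_n^\theta$ be the generator of the Markov chain $(G^n_t)_{t\ge0}$ on $\G_n$ with the following transitions.

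\paragraph{$\blacktriangleright$ Resampling.} For each ordered pair $(u,v)$ in state $e$, at rate $d_{ee'}$, the vertex $v$ copies the adjacencies of $u$ to all other vertices, and the pair $uv$ is put in state $e'$.

\paragraph{$\blacktriangleright$ Edge flips.} Each unordered pair in state $e$ flips at rate $\kappa_e$.

\paragraph{$\blacktriangleright$ Mutation.} For each vertex $v$, at rate $\Lambda(\dd\zeta)$, the pairs containing $v$ flip independently, those in state $e$ with probability $\zeta_e$.

\subsection{Block graphons and elementary operators}\label{ss.elem}

A symmetric matrix $B\in[0,1]^{m\times m}$ and a probability vector $q$ define a \emph{block graphon} $(B,q)$ with $m$ classes. It is \emph{reduced} if the rows of $B$ are distinct and all $q_i>0$. Every block graphon has a reduced representation. For $f=\Phi^{n,\varphi}$, the value $f(B,q)$ is a homogeneous polynomial of degree $n$ in $q$, and $\partial_if$ denotes its derivative in $q_i$. At a general graphon the same role is played by
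\[
\partial_\xi f=\sum_{v=1}^n\E\big[\varphi(G(n,W))\mid\xi_v=\xi\big],\qquad\xi\in[0,1].
\]

A \emph{pattern} is a symmetric matrix $H\in\{0,1\}^{m\times m}$, with arbitrary diagonal and with rows $H_1,\dots,H_m$. For $x\in[m]^n$, let $H[x]\in\G_n$ be the graph with entries $H_{x_ux_v}$. A sample from $(H,q)$ is $H[x]$ with $x_1,\dots,x_n$ drawn independently from $q$. At $(H,q)$ we define
\begin{equation}\label{e.elem}
\begin{aligned}
\Delta_{ij}f&=\tfrac12\sum_{u\ne v}\E\big[\varphi(H[x]^{uv})-\varphi(H[x])\mid x_u=i,\ x_v=j\big],\\
\nabla_zf&=\sum_{v}\E\,\varphi(H[x]^{v,z}),\qquad z\in[0,1]^m .
\end{aligned}
\end{equation}
In $H[x]^{v,z}$ the edges at $v$ are redrawn: $v$ is joined to each $u$ independently with probability $z_{x_u}$. Note that $\nabla_{H_i}=\partial_i$. Let $Z=[0,1]^m\setminus\{H_1,\dots,H_m\}$, let $|\cdot|$ be the $\ell_1$-norm, and let $\iota(z)$ be the smallest index of a row nearest to $z$.

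\subsection{Main theorems}\label{ss.thms}

\begin{theorem}[Structure]\label{t.structure}
Let $L$ be a diffusion operator, $H$ a pattern, and $(H,q)$ reduced. Then, for all $f\in\Pi$,
\begin{equation}\label{e.LK}
Lf(H,q)=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_jf+\sum_ib_i\,\partial_if+\sum_{i,j}c_{ij}\,\Delta_{ij}f+\int_Z\big(\nabla_zf-\partial_{\iota(z)}f\big)\,\nu(\dd z),
\end{equation}
with coefficients that depend on $(H,q)$ but not on $f$. Here $a$ is a symmetric positive semi-definite matrix with zero row sums, $\sum_ib_i=0$, $c$ is a symmetric matrix with non-negative entries, and $\nu$ is a non-negative measure with $\int_Z|z-H_{\iota(z)}|\,\nu(\dd z)<\infty$.
\end{theorem}

The four terms are those of Table~\ref{tab}. The states $(H,q)$ include all finite graphs, so \eqref{e.LK} determines $L$. At a block graphon with entries in $(0,1)$, the connection probabilities are free to move in both directions. Nevertheless they cannot diffuse.

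\begin{theorem}[Rigidity of the noise]\label{t.noise}
Let $L$ be a diffusion operator.

\textup{(a)} At every reduced block graphon $(B,q)$ there is a positive semi-definite matrix $a$ with zero row sums such that $\Gamma(f,g)=\sum_{i,j}a_{ij}\,\partial_if\,\partial_jg$ for all $f,g\in\Pi$.

\textup{(b)} If $L$ has range $r$, then there are $\alpha,\beta\colon\G_{r+2}\to\R$ such that, for every $W\in\CW$ and all $f,g\in\Pi$,
\begin{equation}\label{e.noise}
\Gamma(f,g)(W)=\E\big[\alpha(G)\,\partial_{\xi_1}f\,\partial_{\xi_1}g+\beta(G)\,\partial_{\xi_1}f\,\partial_{\xi_2}g\big],
\end{equation}
where $G=G(r+2,W)$ has positions $\xi_1,\dots,\xi_{r+2}$.
\end{theorem}

Thus the noise at an $m$-block model has rank at most $m-1$, and it vanishes at every constant graphon. This excludes the second process in Example~\ref{ex.two}.

\begin{theorem}[Classification]\label{t.class}
\textup{(a)} For every parameter $\theta$, the formula $L^\theta\Phi^{n,\varphi}=\Phi^{n,Q_n^\theta\varphi}$ defines a diffusion operator with a well-posed martingale problem. The solution $X^\theta$ is a consistent diffusion with the Feller property, and satisfies the duality relation
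\begin{equation}\label{e.dual}
\E_W\,\Phi^{n,\varphi}(X^\theta_t)=\Phi^{n,\exp(tQ_n^\theta)\varphi}(W).
\end{equation}
If $G^N_0\Rightarrow X_0^\theta$ in $\CW$, then $G^N\Rightarrow X^\theta$ in $D([0,\infty),\CW)$.

\textup{(b)} Every consistent diffusion is equal in law to $X^\theta$ for exactly one parameter $\theta$.
\end{theorem}

\begin{theorem}[Noise forces graphemes]\label{t.state}
If $d=0$, then $X^\theta$ is a deterministic flow. If $d\ne0$, then for every initial graphon, almost surely, $X^\theta_t$ is a grapheme for all $t>0$.
\end{theorem}

The second statement holds even when $\kappa_0,\kappa_1>0$, although edge flips alone would instantly move every connection probability into $(0,1)$.

\subsection{Consequences of the main theorems}\label{ss.cons}

The first corollary shows that Theorems~\ref{t.structure}--\ref{t.noise} apply to scaling limits whatever the microscopic rules are.

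\begin{corollary}[Scaling limits]\label{c.limits}
Let $\mathcal Q_N$ generate Markov chains on $\G_N$ whose jumps tend to zero uniformly in $\delta_\square$. Suppose that $\mathcal Q_Nf(G_N)$ has a finite limit for every $f\in\Pi$ and every sequence $G_N\in\G_N$ that converges to some $W\in\CW$. Then the limit is $Lf(W)$ for a diffusion operator $L$. In particular, it has the form \eqref{e.LK} at finite weighted graphs.
\end{corollary}

The second corollary characterises the basic model of \cite{GHKWa,GHKWb}. Let $\mathcal C$ be the set of graphons whose samples are almost surely disjoint unions of cliques.

\begin{corollary}[Completely connected components]\label{c.cliques}
A consistent diffusion leaves $\mathcal C$ invariant if and only if $d_{00}=d_{10}=0$, $\kappa=0$ and $\Lambda=\lambda\delta_{(0,1)}$ for some $\lambda\ge0$. On $\mathcal C$ it then follows the Fleming--Viot rule of \cite{GHKWa} with rate $2d_{01}$, with immigration and emigration at rate $\lambda$ from a diffuse source.
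\end{corollary}

\begin{corollary}[Equilibria]\label{c.equil}
If $\kappa\ne0$, or if $\Lambda$ charges the complement of $\{(1,1)\}$, then $X^\theta_t$ converges in law from every initial state to a unique equilibrium. The $n$-sample of the equilibrium has the stationary law of $G^n$. If $d\neq0$, then every equilibrium is concentrated on graphemes.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Test functions on patterns}\label{s.poly}

Section~\ref{ss.forms} collects elementary facts. Sections~\ref{ss.rigid}--\ref{ss.test} construct test functions that isolate the coefficients in \eqref{e.LK}.

\subsection{Forms}\label{ss.forms}

Graphs of the form $H[x]$ are called \emph{$H$-graphs}. With $q^x=\prod_vq_{x_v}$ we have $\Phi^{n,\varphi}(H,q)=\sum_x\varphi(H[x])\,q^x$. A \emph{form} is a homogeneous polynomial in $q$, identified with its restriction to the open simplex. A \emph{Laurent form} is a form divided by a monomial. \emph{Face $k$} is the set of probability vectors whose only zero coordinate is $q_k$. It is the open simplex of the pattern $H-k$. The phrase \emph{modulo squares} means modulo the ideal $(q_1^2,\dots,q_m^2)$. We write $w^i_j(z)=|z_j-H_{ij}|$, and call $\varphi$ \emph{symmetric} if it is invariant under relabelling.

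\begin{itemize}
\item[(F1)] If $\varphi$ is symmetric and $x$ has $n$ distinct entries, then the coefficient of $q^x$ in $\Phi^{n,\varphi}(H,q)$ is $n!\,\varphi(H[x])$. Hence each $f\in\Pi_n$ has exactly one symmetric representative $\varphi$.

\item[(F2)] $\nabla_zf$ and $\Delta_{ij}f$ are forms of degree $n-1$ and $n-2$. They do not change when $\varphi$ is symmetrised, and they obey the product rule. Adding a dummy vertex multiplies $f(H,q)$ by $\sum_iq_i$, adds $f$ to every $\nabla_zf$, and preserves $\Delta_{ij}f$. So the right-hand side of \eqref{e.LK} depends only on $f$, and its noise is $\sum_{i,j}a_{ij}\,\partial_if\,\partial_jg$.

\item[(F3)] Redrawing the edges at $v$ according to $z$ amounts to giving $v$ the class $i$ and flipping each pair $vu$ with probability $w^i_{x_u}(z)$. Expanding in these probabilities, we get
\[
\nabla_zf-\partial_if=2\sum_jq_jw^i_j(z)\,\Delta_{ij}f+R_i(z),
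\]
where $R_i$ is a polynomial each of whose terms has at least two factors of the type $q_jw^i_j(z)$.

\item[(F4)] In \eqref{e.elem}, the vertex $v$ contributes to $\nabla_zt_F$ only if $F-v$ is an $H$-graph, and the pair $uv$ contributes to $\Delta_{ij}t_F$ only if both $F-u$ and $F-v$ are $H$-graphs. If no $F-v$ is an $H$-graph, then the right-hand side of \eqref{e.LK} vanishes for $f=t_F$.

\item[(F5)] A form that vanishes on face $k$ is divisible by $q_k$. If a Laurent form $P$ has a pole along $q_k=0$, then $q_kP$ fails to tend to zero at some point of face $k$. In particular, a bounded Laurent form is a form.
\end{itemize}

\subsection{Rigid patterns}\label{ss.rigid}

A pattern $H$ on $[m]$, $m\ge10$, is \emph{rigid} if $H[x']=H[x]$ implies $x'=x$ whenever $x$ takes at least $m-3$ distinct values. For such $x$ we have $t_{H[x]}(H,q)=q^x$. Any two rows of a rigid pattern differ in at least four places. Indeed, if $H_i$ and $H_j$ agreed outside a set $T$ with $|T|\le3$, then in a list of $([m]\setminus T)\cup\{i\}$ we could replace $i$ by $j$.

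\begin{lemma}[Generic patterns]\label{l.generic}
For either choice of constant diagonal there is a sequence of patterns $H^m$ on $[m]$, rigid for large $m$, with the following \emph{extension property}. For each fixed $l$, uniformly over sets of $l$ vertices, each of the $2^l$ possible adjacencies to the set is realised by $(1+o(1))2^{-l}m$ further vertices.
\end{lemma}

\begin{proof}
Choose the entries above the diagonal by fair coin tosses. The extension property follows from Hoeffding's inequality and a union bound. Rigidity need only be checked for $x$ with distinct entries. So we must show that, for $|S|\ge m-3$, the inclusion is the only map $\phi\colon S\to[m]$ that preserves off-diagonal entries. By the extension property such a map is injective. If it moves $j\ge1$ points, then it moves at least $j(m-5)/2$ pairs. Each pair occurs in at most two of the constraints $H_{uv}=H_{\phi(u)\phi(v)}$, so at least a third of the non-trivial constraints are independent. The probability that such a map exists is at most $m^3\sum_{j\ge1}m^{2j}2^{-j(m-5)/6}=o(1)$.
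\end{proof}

In particular, every finite graph is an induced subgraph of a rigid graph (a rigid pattern with zero diagonal).

\subsection{Test graphs}\label{ss.test}

Let $H$ be rigid. We use two kinds of test graphs.

\paragraph{A foreign vertex.} Let $x\in[m]^n$ take all $m$ values and let $\omega\in\{0,1\}^n$. Suppose that for every $i$ there are at least two $v$ with $\omega_v\ne H_{ix_v}$. We then call
\[
h(z)=\prod_vz_{x_v}^{\omega_v}(1-z_{x_v})^{1-\omega_v}
\]
a \emph{far polynomial}. The graph $F_h$ is $H[x]$ with an extra vertex $*$, joined to the $v$ with $\omega_v=1$. By rigidity, $F_h-v$ is an $H$-graph only for $v=*$.

\paragraph{A flipped pair.} Let $i,k\in[m]$, possibly equal, and let $y$ list every class other than $k$ exactly $s\ge1$ times. Put $F^s_{ik}=H[k,i,y]^{12}$ and
\[
h_s=w^i_k\prod_{j\ne k}(1-w^i_j)^s,\qquad h_s'=w^k_i\prod_{j\ne k}(1-w^k_j)^s .
\]
Then $F^s_{ik}-v$ is an $H$-graph only for $v\in\{1,2\}$. For if $v\ge3$, then rigidity, applied after also deleting vertex $1$ or vertex $2$, forces these vertices to have classes $k$ and $i$, which contradicts the flip.

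\begin{lemma}[Reading off the coefficients]\label{l.read}
Let $H$ be rigid and all $q_i>0$. Let $\ell f$ be an expression as in the right-hand side of \eqref{e.LK}, with no sign condition on $c$, and let $\Gamma$ be its noise. Then
\begin{align}
\ell t_{F_h}&=q^x\int h\,\dd\nu,\label{e.far}\\
\ell t_{F^s_{ik}}&=q^y\Big(c_{ik}+q_k\int h_s\,\dd\nu+q_i\int h'_s\,\dd\nu\Big),\label{e.flip}\\
\pi^2a_{ij}&=\Gamma(\pi q_i,\pi q_j)-q_i\Gamma(\pi,\pi q_j)-q_j\Gamma(\pi q_i,\pi)+q_iq_j\Gamma(\pi,\pi).\label{e.a}
\end{align}
Here $\pi$ is a product of all but one of $q_1,\dots,q_m$, and inside $\Gamma$ a monomial $q^x$ stands for $t_{H[x]}$. Consequently $\ell$ determines $a$, $c$ and $\nu$.
\end{lemma}

\begin{proof}
Neither test graph is an $H$-graph, so its density vanishes on the simplex, and so do its derivatives in $q$. By (F4), only the vertex $*$ contributes to \eqref{e.far}. Only the pair $12$ and the vertices $2$ and $1$ contribute to \eqref{e.flip}. Rigidity fixes the classes of the remaining vertices, which gives both formulas. Formula \eqref{e.a} follows from (F2).

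A far polynomial vanishes at the rows, and its product with a monomial is again far. Hence \eqref{e.far} determines all moments of the finite measure $h\nu$. For $z^0\in Z$, the far polynomial $\prod_{j:z^0_j>0}z_j^2\prod_{j:z_j^0<1}(1-z_j)^2$ is positive at $z^0$. So $\nu$ is determined, and then $c$ is determined by \eqref{e.flip}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for general diffusions: structure}\label{s.structure}

Fix $W_0=(H,q)$ as in Theorem~\ref{t.structure}. The pattern need not be rigid. Constants may depend on $W_0$ and on the polynomial under consideration. We describe the graphs near $W_0$ in Section~\ref{ss.stab}, expand polynomials in Section~\ref{ss.exp}, and pass to the generator in Section~\ref{ss.compl}.

\subsection{Linear stability}\label{ss.stab}

View a finite graph $G$ as a function $[0,1]^2\to\{0,1\}$. Given a measurable $\tau\colon[0,1]\to[m]$, call $(\xi,\xi')$ \emph{wrong} if $G(\xi,\xi')\ne H_{\tau(\xi)\tau(\xi')}$. Let $\eps$ be the measure of the set of wrong pairs, and $p_i$ the measure of $\tau^{-1}(i)$. Coupling the samples gives
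\begin{equation}\label{e.lip}
f(G)=f(H,p)+O(\eps),\qquad f\in\Pi .
\end{equation}

\begin{lemma}[Stability]\label{l.stab}
There is a $g\in\Pi$ with $g(W_0)=0$ such that every finite graph $G$ close enough to $W_0$ admits a $\tau$ with $\eps+|p-q|^2\le g(G)$.
\end{lemma}

\begin{proof}
Let $x^0=(1,1,2,2,\dots,m,m)$ and $K=H[x^0]$, and suppose that $H[x]=K$. If $x^0_u\ne x^0_v$, then some third vertex of $K$ is adjacent to exactly one of $u,v$, because the rows of $H$ are distinct. Hence $x_u\ne x_v$. By the pigeonhole principle, $x=\sigma x^0$ for a permutation $\sigma$, which must lie in the automorphism group $\mathrm{Aut}$ of $H$. The class of any further vertex is determined by $\sigma$ and by its adjacencies to $K$. Therefore, for every list $y$,
\begin{equation}\label{e.orbit}
t_{H[x^0,y]}(H,p)=\prod_ip_i^2\sum_{\sigma\in\mathrm{Aut}}p^{\sigma y}.
\end{equation}

Let $\rho(W)$ be the probability that $G(2m+2,W)$ is not an $H$-graph. Then $\rho\in\Pi$ and $\rho(W_0)=0$. Given positions $\xi_1,\dots,\xi_{2m}$ that induce $K$ in $G$, put $\tau(\xi)=i$ if $G(\xi,\xi_v)=H_{ix^0_v}$ for all $v$, and $\tau(\xi)=1$ if there is no such $i$. If these positions together with $\xi,\xi'$ induce an $H$-graph, then $(\xi,\xi')$ is not wrong. Averaging over the positions, we find a $\tau$ with $\eps\le\rho(G)/t_K(G)$. Near $W_0$ this is at most $C\rho(G)$. By \eqref{e.lip} for $t_K$ and by \eqref{e.orbit}, the product $\prod_ip_i$ is then bounded away from zero.

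Compose $\tau$ with an automorphism so that $q$ is a point of its $\mathrm{Aut}$-orbit nearest to $p$. The polynomial $P(p)=\prod_{q'}\|p-q'\|_2^2$, with the product running over this orbit, is $\mathrm{Aut}$-invariant. By \eqref{e.orbit} there is a $g_0\in\Pi$ with $g_0(H,p)=P(p)\prod_ip_i^2$ on the simplex. Then $g_0(W_0)=0$ and
\[
|p-q|^2\le Cg_0(H,p)\le Cg_0(G)+C'\rho(G).
\]
A linear combination of $g_0$ and $\rho$ serves as $g$.
\end{proof}

\subsection{Expansion of polynomials}\label{ss.exp}

Take $\tau$ from Lemma~\ref{l.stab}. Let $z_j(\xi)$ be the average of $G(\xi,\cdot)$ over $\tau^{-1}(j)$. Let $\eps_{ij}=\eps_{ji}$ be the measure of the wrong pairs in $\tau^{-1}(i)\times\tau^{-1}(j)$, so that
\begin{equation}\label{e.eij}
\eps_{ij}=p_j\int_{\tau^{-1}(i)}w^i_j(z(\xi))\,\dd\xi .
\end{equation}

\begin{lemma}[Expansion]\label{l.exp}
For $f\in\Pi$, as $G\to W_0$, with all operators evaluated at $W_0$,
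\begin{equation}\label{e.exp}
\begin{aligned}
f(G)-f(W_0)={}&\sum_i(p_i-q_i)\,\partial_if+\frac12\sum_{i,j}(p_i-q_i)(p_j-q_j)\,\partial_i\partial_jf\\
&+\sum_{i,j}\eps_{ij}\,\Delta_{ij}f+\int_0^1R_{\tau(\xi)}(z(\xi))\,\dd\xi+o\big(\eps+|p-q|^2\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\Phi^{n,\varphi}$. Let $A$ be an $n$-sample from $G$, and let $\bar A$ be the same sample with its wrong pairs corrected. Let $\bar A_v$ and $\bar A_{(uv)}$ be obtained from $\bar A$ by undoing the corrections at the vertex $v$ and at the pair $uv$, respectively. The wrong pairs of the sample contain two disjoint pairs with probability $O(\eps^2)$. By Cauchy--Schwarz they contain a triangle with probability $O(\eps^{3/2})$. Otherwise they form a star, possibly empty, and then
\[
\varphi(A)-\varphi(\bar A)=\sum_v\big(\varphi(\bar A_v)-\varphi(\bar A)\big)-\sum_{u<v}\big(\varphi(\bar A_{(uv)})-\varphi(\bar A)\big).
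\]
Indeed, the centre gives the left-hand side, and each leaf cancels against its pair. Taking expectations, with operators evaluated at $(H,p)$, we get
\[
f(G)=f(H,p)+\int_0^1\big(\nabla_{z(\xi)}f-\partial_{\tau(\xi)}f\big)\,\dd\xi-\sum_{i,j}\eps_{ij}\Delta_{ij}f+O(\eps^{3/2}).
\]
By (F3) and \eqref{e.eij}, the integral equals $2\sum_{i,j}\eps_{ij}\Delta_{ij}f+\int R_{\tau(\xi)}(z(\xi))\,\dd\xi$. Evaluating $\Delta_{ij}f$ and $R_i$ at $q$ instead of $p$ costs $O(\eps|p-q|)$. It remains to expand $f(H,p)$ around $q$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t.structure}}\label{ss.compl}

Let $X$ be a solution started at $W_0$, and put $T_k=1\wedge\inf\{t\colon\delta_\square(X_t,W_0)\ge1/k\}$. Path continuity gives $T_k>0$. Put $\mu_k=\mathrm{Law}(X_{T_k})/\E T_k$. By optional stopping and the continuity of $Lf$,
\begin{equation}\label{e.dynkin}
Lf(W_0)=\lim_{k\to\infty}\int\big(f-f(W_0)\big)\,\dd\mu_k,\qquad f\in\Pi .
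\end{equation}
Finite graphs are dense and $\Pi$ has a countable basis. So, without affecting \eqref{e.dynkin}, we may replace $\mu_k$ by a measure carried by finitely many finite graphs within distance $2/k$ of $W_0$. Taking $f=g$, we obtain
\begin{equation}\label{e.bound}
\limsup_k\int\big(\eps+|p-q|^2\big)\,\dd\mu_k<\infty .
\end{equation}

Now integrate \eqref{e.exp} against $\mu_k$. The error term tends to zero. Let $\nu_i^k$ be the image of $1_{\{\tau(\xi)=i\}}\,\dd\xi\,\mu_k(\dd G)$ under $z$, restricted to $[0,1]^m\setminus\{H_i\}$. By \eqref{e.eij} and \eqref{e.bound}, $\int|z-H_i|\,\dd\nu_i^k$ is bounded. Along a subsequence,
\[
\int(p_i-q_i)(p_j-q_j)\,\dd\mu_k\to a_{ij},\qquad\int\eps_{ij}\,\dd\mu_k\to e_{ij},\qquad\nu^k_i\to\nu_i\ \text{ vaguely}.
\]
The matrix $a$ has the required properties, and $\int|z-H_i|\,\dd\nu_i<\infty$. Since $R_i(z)=O(|z-H_i|^2)$, we have $\int R_i\,\dd\nu^k_i\to\int R_i\,\dd\nu_i$. All other terms converge, so the first-order term converges too. Its limit is a linear function of the vector $(\partial_if)_i$ modulo constants, and hence equals $\sum_ib_i\partial_if$ for some $b$ with zero sum. Using (F3) again, we arrive at
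\[
Lf(W_0)=\frac12\sum_{i,j}a_{ij}\partial_i\partial_jf+\sum_ib_i\partial_if+\sum_{i,j}c_{ij}\Delta_{ij}f+\sum_i\int(\nabla_zf-\partial_if)\,\nu_i(\dd z),
\]
where $c_{ij}=e_{ij}-l_{ij}-l_{ji}$ and $l_{ij}=q_j\int w^i_j\,\dd\nu_i$.

To see that $c_{ij}\ge0$, fix $\eta>0$ and put $D=\{\xi\colon|z(\xi)-H_{\tau(\xi)}|>\eta\}$. This set has measure $O(\eps/\eta)$. Count the wrong pairs in $\tau^{-1}(i)\times\tau^{-1}(j)$ whose first point lies in $D$, and those whose second point lies in $D$. Only pairs in $D\times D$ are counted twice, so
\[
p_j\int_{D\cap\tau^{-1}(i)}w^i_j(z(\xi))\,\dd\xi+p_i\int_{D\cap\tau^{-1}(j)}w^j_i(z(\xi))\,\dd\xi\le\eps_{ij}+O(\eps^2/\eta^2).
\]
Integrate against $\mu_k$, let $k\to\infty$ using lower semi-continuity, and let $\eta\downarrow0$. This gives $l_{ij}+l_{ji}\le e_{ij}$.

Finally, let $\nu$ be the restriction of $\sum_i\nu_i$ to $Z$. Each $\nu_i$ is finite on $\{\iota\ne i\}$. So removing the atoms at the rows, and replacing $\partial_i$ by $\partial_{\iota(z)}$, only changes $b$. \qed

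%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for general diffusions: noise}\label{s.noise}

By Theorem~\ref{t.structure} and (F2), Theorem~\ref{t.noise}(a) holds when $B$ is a pattern. By continuity, $\Gamma$ is positive semi-definite at every graphon. We treat general $B$ in Section~\ref{ss.block} and finite range in Section~\ref{ss.range}.

\subsection{Block graphons}\label{ss.block}

\begin{proof}[Proof of Theorem~\ref{t.noise}(a)]
Let $\mathrm{Aut}$ be the group of permutations that preserve both $B$ and $q$. Let $V$ be the space of $\mathrm{Aut}$-invariant vectors in $\R^m$ with zero sum. Let $Df\in V$ be the vector $(\partial_if(B,q))_i$ minus the mean of its entries. It suffices to show that
\begin{equation}\label{e.kernel}
Df=0\quad\Longrightarrow\quad\Gamma(f,f)(B,q)=0 .
\end{equation}
For then $\Gamma$ factors through $D$, and $a$ is obtained by composing with the orthogonal projection onto the image of $D$.

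\medskip\noindent\emph{Step 1: $D$ maps $\Pi$ onto $V$.} Suppose that $\chi\in V\setminus\{0\}$ is orthogonal to the image. Let $G_n$ be an $n$-sample with classes $x_1,\dots,x_n$, and put $S_n=\sum_v\chi_{x_v}/q_{x_v}$. Differentiating $\Phi^{n,\varphi}(B,q+s\chi)$ at $s=0$ gives $\E[\varphi(G_n)S_n]=0$ for every $\varphi$.

On the other hand, with probability tending to one, $G_n$ determines $x$ up to $\mathrm{Aut}$. Indeed, uniformly in $u\ne v$, the number of common neighbours of $u$ and $v$ is $n(M_{x_ux_v}+o(1))$, where $M=B\,\mathrm{diag}(q)B$. The rows of $M$ are distinct, because $M_{ii}-2M_{ij}+M_{jj}=\sum_kq_k(B_{ik}-B_{jk})^2>0$ for $i\neq j$. So these numbers reveal the partition into classes. The sizes of the parts and the edge densities between and within them then identify the classes up to $\mathrm{Aut}$.

Since $\chi$ is invariant, there are functions $\varphi_n$ with $|\varphi_n|\le1$ and $\PP(\varphi_n(G_n)=\operatorname{sign}S_n)\to1$. By Cauchy--Schwarz, $\E[\varphi_n(G_n)S_n]=\E|S_n|-o(\sqrt n)$. This is positive for large $n$, because $S_n$ is a non-degenerate centred random walk. We have a contradiction.

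\medskip\noindent\emph{Step 2: symmetric approximation.} Let $U_s$, $s\in\mathbb Z_2^k$, be independent and uniform on $[0,1]$. Define a pattern $B^k$ on $[m]\times\mathbb Z_2^k$ by
\[
B^k_{(i,s),(j,s')}=1\{U_{s+s'}\le B_{ij}\}.
\]
For a probability vector $p$, let $W_k(p)$ be the graphon with pattern $B^k$ in which $(i,s)$ has mass $2^{-k}p_i$. The eigenvalues of the matrix $2^{-k}(1\{U_{s+s'}\le B_{ij}\}-B_{ij})_{s,s'}$ are the Fourier coefficients of $s\mapsto1\{U_s\le B_{ij}\}-B_{ij}$. By Hoeffding's inequality we can fix the $U_s$, for each $k$, so that the largest of these coefficients tends to zero. Then $W_k(p)\to(B,p)$ for every $p$. The forms $p\mapsto f(W_k(p))$ have fixed degree, so their derivatives converge as well.

Let $D_kf$ be the centred gradient of $p\mapsto f(W_k(p))$ at $q$. Then $D_kf\to Df$. Moreover $D_kf\in V$, because $\mathrm{Aut}$ acts on $B^k$. The translations of $\mathbb Z_2^k$ also act on $B^k$, so $\partial_{(i,s)}f$ does not depend on $s$ at $W_k(q)$. Therefore $D_kf=0$ implies that \emph{all} the $\partial_{(i,s)}f$ are equal. By Theorem~\ref{t.structure}, applied after merging equal rows, this implies $\Gamma(f,f)(W_k(q))=0$.

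\medskip\noindent\emph{Step 3.} Let $Df=0$. By Step 1 there are polynomials $g_l$ such that the $Dg_l$ form a basis of $V$. For large $k$ we can solve $D_k(f-\sum_l\lambda^k_lg_l)=0$, with $\lambda^k_l\to0$. Step 2 and the continuity of the functions $\Gamma(f,f)$, $\Gamma(f,g_l)$, $\Gamma(g_l,g_{l'})$ give \eqref{e.kernel}.
\end{proof}

\subsection{Finite range}\label{ss.range}

\begin{lemma}[Covariance]\label{l.cov}
Let $L$ have range $r$ and let $H$ be rigid. Then $a_{ij}$ is a form of degree $r+2$ that is divisible by $q_i$ and by $q_j$.
\end{lemma}

\begin{proof}
By \eqref{e.a}, $\pi^2a_{ij}$ is a form of degree $2m+r$. The variable omitted from $\pi$ is arbitrary, so $a_{ij}$ has no poles. The identity $\Gamma(f,g)=\sum a_{ij}\partial_if\partial_jg$ now extends to the closed simplex. Take $f=g=t_{H[1,\dots,m]}$, which equals $q_1\cdots q_m$. On face $i$ the right-hand side is $a_{ii}\prod_{j\ne i}q_j^2$. The left-hand side is zero by Theorem~\ref{t.structure} for $H-i$, because $f$ vanishes on that face. Thus $a_{ii}=0$ on face $i$, and $a_{ij}=0$ there by positive semi-definiteness.
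\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.noise}(b)]
Let $H$ be an induced subgraph of $H'$, both rigid graphs. By Lemma~\ref{l.cov} and the uniqueness in Lemma~\ref{l.read}, setting the masses outside $H$ to zero turns the matrix $a$ of $H'$ into that of $H$.

Given $J\in\G_{r+2}$, write $J=H[x]$ with $H$ a rigid graph and $x$ a list of distinct vertices. Let $(r+1)!\,\alpha(J)$ and $r!\,\beta(J)$ be the coefficients of $q^x$ in $a_{x_1x_1}$ and $a_{x_1x_2}$, respectively. They do not depend on the choice of $(H,x)$, since two choices can be glued along $J$ and embedded in a third rigid graph.

Let $f\in\Pi_n$ and $g\in\Pi_{n'}$. Both sides of \eqref{e.noise} lie in $\Pi_{n+n'+r}$. For the right-hand side this is because the three samples involved have no pair of vertices in common. At $(H,q)$ the right-hand side equals $\sum\tilde a_{ij}\partial_if\partial_jg$, where
\[
\tilde a_{ij}=\sum_{x\in[m]^{r+2}}q^x\big(\alpha(H[x])\,1_{\{x_1=i=j\}}+\beta(H[x])\,1_{\{x_1=i,\,x_2=j\}}\big).
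\]
By construction and Lemma~\ref{l.cov}, $\tilde a_{ij}=a_{ij}$ modulo squares. So the two sides of \eqref{e.noise} agree modulo squares on every rigid graph. Every graph is an induced subgraph of a rigid graph, so by (F1) they are the same polynomial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for consistent diffusions: classification}\label{s.class}

Section~\ref{ss.constr} constructs $X^\theta$. For the converse, Section~\ref{ss.local} identifies the operator on one rigid graph, and Section~\ref{ss.aver} averages over that graph.

\subsection{Construction}\label{ss.constr}

\begin{proof}[Proof of Theorem~\ref{t.class}(a)]
Let $f=\Phi^{n,\varphi}$. Conditioning on the classes of the vertices involved in a transition, we find
\begin{equation}\label{e.Ltheta}
\begin{aligned}
\Phi^{n,Q_n^\theta\varphi}(H,q)={}&\sum_{i,j}q_iq_j\Big[\gamma_{H_{ij}}(\partial_i^2-\partial_i\partial_j)f+2d_{H_{ij},1-H_{ii}}\Delta_{ii}f+\kappa_{H_{ij}}\Delta_{ij}f\Big]\\
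&+\sum_iq_i\int\big(\nabla_{z(i,\zeta)}f-\partial_if\big)\,\Lambda(\dd\zeta),
\end{aligned}
\end{equation}
where $z=z(i,\zeta)$ is defined by $w^i_j(z)=\zeta_{H_{ij}}$ for all $j$. The term with $\Delta_{ii}$ accounts for resampling events after which the two copies are not joined as $H_{ii}$ prescribes. By (F2) the right-hand side depends only on $f$. Finite graphs are dense, so $L^\theta$ is well defined.

Put $P_t=\exp(tL^\theta)$ on each $\Pi_n$. Then $P_t\Phi^{n,\varphi}$ is the right-hand side of \eqref{e.dual}. For $N\ge n$, let $f^{(N)}$ be the symmetric representative of $f$ on $\G_N$. It is the mean of $\varphi$ under sampling without replacement, so $\max_{G\in\G_N}|f^{(N)}(G)-f(G)|=O(1/N)$. By (F1), $(P_tf)^{(N)}=\exp(tQ_N^\theta)f^{(N)}$. Letting $N\to\infty$, we get
\[
\|P_tf\|_\infty\le\|f\|_\infty,\qquad\max_{G\in\G_N}\big|\E_Gf(G^N_t)-P_tf(G)\big|\to0 .
\]
Since $P_t1=1$, the $P_t$ extend to a Feller semigroup, for which the dense invariant space $\Pi$ is a core. Well-posedness and convergence in path space follow from \cite[Theorems 4.4.1 and 4.2.11]{EK86}. The jumps of $G^N$ have size $O(1/N)$, so the limit has continuous paths \cite[Theorem 3.10.2]{EK86}. Consistency follows from \eqref{e.dual}.
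\end{proof}

A \emph{weak parameter} is defined like a parameter, except that the condition $d_{e0}\ge0$ is replaced by $\gamma_e\ge0$. The operators $Q_n^\theta$, $L^\theta$ and formula \eqref{e.Ltheta} still make sense.

\begin{lemma}[Identifiability]\label{l.ident}
A weak parameter $\theta$ is determined by $L^\theta$. If $L^\theta$ is a diffusion operator, then $\theta$ is a parameter.
\end{lemma}

\begin{proof}
Take $H=H^m$ from Lemma~\ref{l.generic}, with $m$ large. Each row has both values off the diagonal, and no row is the complement of another. So $\zeta\mapsto z(i,\zeta)$ is an injection from $[0,1]^2\setminus\{0\}$ into $Z$. Formula \eqref{e.Ltheta} has the shape of \eqref{e.LK} with $\nu=\sum_iq_i\,\Lambda\circ z(i,\cdot)^{-1}$ and, for $i\ne j$,
\[
a_{ij}=-2\gamma_{H_{ij}}q_iq_j,\qquad c_{ij}=\kappa_{H_{ij}}q_iq_j,\qquad c_{ii}=\kappa_{H_{ii}}q_i^2+2q_i\sum_kq_k\,d_{H_{ik},1-H_{ii}} .
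\]
By Lemma~\ref{l.read} these are determined by $L^\theta$ on the open simplex, and they determine $\theta$. If $L^\theta$ is a diffusion operator, then $c_{ii}\ge0$ by Theorem~\ref{t.structure}. Choosing the diagonal of $H$ equal to $1$, we get $d_{e0}\ge0$.
\end{proof}

\subsection{The operator on a rigid graph}\label{ss.local}

Let $L$ be a diffusion operator and $H$ a rigid graph. We write $\nu^q$ to show the dependence of $\nu$ on $q$. Define the disjoint segments
\[
\Sigma_{ik}=\{z\in Z\colon z_j=H_{ij}\text{ for all }j\ne k\},\qquad\Sigma=\bigcup_{i,k}\Sigma_{ik}.
\]

\begin{lemma}[Boundary behaviour]\label{l.bdry}
For all $i,k$, as $q$ tends to a point $q^0$ of face $k$,
\[
c_{ik}(q)+q_k\int_{\Sigma_{ik}}w^i_k\,\dd\nu^q\to0 .
\]
\end{lemma}

\begin{proof}
Let $F=F^s_{ik}$. Since $h_s=w^i_k$ on $\Sigma_{ik}$, formula \eqref{e.flip} bounds the expression by $Lt_F(H,q)/q^y$. This bound is continuous at $q^0$. We compute its value there by Theorem~\ref{t.structure} for the pattern $H-k$, with mutation measure $\nu^0$. The graph $F-v$ is an $(H-k)$-graph only if $v=1$ and $i\ne k$. By (F4), the value is $0$ if $i=k$, and $q^0_i\int h_s'\,\dd\nu^0$ otherwise. The latter is finite, and $h_s'\le w^k_i(1-w^k_i)^s$ decreases to zero as $s\to\infty$.
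\end{proof}

\begin{proposition}[Local form]\label{p.local}
Let $L$ have range $0$. There are numbers $\gamma_{ij}=\gamma_{ji}$, $\eta_{ij}$, $\kappa_{ij}=\kappa_{ji}$, all non-negative, and non-negative measures $\lambda_i$ on $[0,1]^m\setminus\{H_i\}$ with $\int|z-H_i|\,\dd\lambda_i<\infty$, such that for $f\in\Pi_n$, as forms of degree $n$ modulo squares,
\begin{equation}\label{e.local}
\begin{aligned}
Lf(H,q)\equiv{}&\sum_{i\ne j}q_iq_j\Big[\gamma_{ij}(\partial_i^2-\partial_i\partial_j)f+2\eta_{ij}\Delta_{ii}f+\kappa_{ij}\Delta_{ij}f\Big]\\
&+\sum_iq_i\int(\nabla_zf-\partial_if)\,\lambda_i(\dd z).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $\nu^q=\sum_iq_i\nu_i$ for non-negative measures $\nu_i$.} Let $h$ be a far polynomial. By rigidity, no $F_h-v$ is an $(H-k)$-graph for any $k$. So by (F4) the form $Lt_{F_h}(H,\cdot)$ vanishes on every face. By \eqref{e.far}, $\int h\,\dd\nu^q$ is a Laurent form of degree $1$, and
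\begin{equation}\label{e.star}
\frac{q^x}{q_1\cdots q_m}\int h\,\dd\nu^q\quad\text{is a form.}
\end{equation}

Let $\bar h$ be the sum of all far polynomials with $x=(1,\dots,m)$. Then $\bar h>0$ on $Z\setminus\Sigma$. Indeed, suppose that $\bar h(z)=0$, and consider the smallest face of the cube that contains $z$. Each of its corners is within distance $1$ of some row. Rows are at distance at least $4$, so adjacent corners, and hence all corners, are within distance $1$ of the same row $H_i$. Thus $z$ differs from $H_i$ in at most one coordinate.

By \eqref{e.star}, $\int\bar h\,\dd\nu^q$ is linear in $q$. Every moment of the finite measure $\bar h\nu^q$ is therefore a bounded Laurent form of degree $1$, and so is linear by (F5). Letting $q$ tend to the corners of the simplex, we see that $\bar h\nu^q$ is a linear combination, with coefficients $q_i$, of fixed non-negative measures. This proves the claim on $Z\setminus\Sigma$.

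For $l\ge2$, the polynomial $(w^i_k)^l\prod_{j\ne k}(1-w^i_j)$ is far, and it vanishes on all segments except $\Sigma_{ik}$. Its integral over $Z\setminus\Sigma$ is linear in $q$. By \eqref{e.star}, $\int_{\Sigma_{ik}}(w^i_k)^l\,\dd\nu^q$ is a Laurent form of degree $1$ whose only possible pole is along $q_k=0$. Lemma~\ref{l.bdry} and (F5) exclude this pole. So all moments of $(w^i_k)^2\nu^q$ on $\Sigma_{ik}$ are linear, and the claim holds on $\Sigma_{ik}$ too.

\medskip\noindent\emph{Step 2: the coefficients $a$, $c$, $b$.} By Lemma~\ref{l.cov}, $a_{ij}=-2\gamma_{ij}q_iq_j$ for $i\ne j$, with constants $\gamma_{ij}$. These are non-negative because $a_{ii}=2q_i\sum_{j\ne i}\gamma_{ij}q_j\ge0$.

By Step 1 and \eqref{e.flip} with $s=1$, $c_{ik}$ is a Laurent form of degree $2$. It has no pole along $q_j=0$ for $j\notin\{i,k\}$, because $Lt_{F^1_{ik}}$ vanishes on face $j$ by (F4). By Lemma~\ref{l.bdry} and symmetry, it tends to zero on faces $i$ and $k$. Hence $c_{ik}=\kappa_{ik}q_iq_k$ with $\kappa_{ik}\ge0$ for $i\ne k$, and $c_{kk}$ is $q_k$ times a linear form with non-negative coefficients.

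For $f\in\Pi_n$, all terms of \eqref{e.LK} other than $\mathcal Bf=\sum_kb_k\partial_kf$ are now known to be forms of degree $n$. Hence so is $\mathcal Bf$. With $\pi$ as in \eqref{e.a} we have $\pi b_k=\mathcal B(\pi q_k)-q_k\mathcal B\pi$. The omitted variable is arbitrary, so $b_k=\sum_iq_ib_{ik}$ is linear. The selection and mutation terms of \eqref{e.LK} therefore add up to $\sum_iq_iM_i(z\mapsto\nabla_zf)$, where
\[
M_i(h)=\sum_kb_{ik}\,h(H_k)+\int_Z\big(h(z)-h(H_{\iota(z)})\big)\,\nu_i(\dd z),\qquad M_i(1)=0 .
\]
Both sides of \eqref{e.LK} are forms, so the identity extends to the closed simplex.

\medskip\noindent\emph{Step 3: signs.} Let $F=H[k,y]$, where $y$ lists every class other than $k$ exactly $s$ times. On face $k$ we have $t_F=0$, which is the minimum of $t_F$, so $Lt_F\ge0$ there. On this face the $a$-terms and the $c$-terms vanish. Indeed, $a_{kj}=c_{kj}=q_k=0$, and $F-v$ is an $(H-k)$-graph only for $v=1$. For the same reason $\nabla_zt_F=q^yg_s(z)$ on this face, with $g_s=\prod_{j\ne k}(1-w^k_j)^s$. It follows that, for $i\ne k$,
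\[
0\le M_i(g_s)=b_{ik}+\int_{\{\iota\ne k\}}g_s\,\dd\nu_i-\int_{\{\iota=k\}}(1-g_s)\,\dd\nu_i .
\]
As $s\to\infty$, $g_s$ decreases on $Z$ to the indicator of $\Sigma_{kk}$. So $b'_{ik}=b_{ik}-\nu_i(\{\iota=k\}\setminus\Sigma_{kk})\ge0$.

Let $\lambda_i$ be the restriction of $\nu_i$ to the complement of $\bigcup_{k\ne i}\Sigma_{kk}$, plus $\sum_{k\ne i}b'_{ik}\delta_{H_k}$. It is finite on $\{\iota\ne i\}$, so it integrates $|z-H_i|$. Moreover,
\[
M_i(h)=\int\big(h(z)-h(H_i)\big)\,\lambda_i(\dd z)+\sum_{k\ne i}\int_{\Sigma_{kk}}\big(h(z)-h(H_k)\big)\,\nu_i(\dd z).
\]
For $z\in\Sigma_{kk}$, (F3) gives $\nabla_zf-\partial_kf\equiv2q_kz_k\Delta_{kk}f$ modulo squares. So the last sum and the coefficients $c_{kk}$ both contribute non-negative multiples of $q_kq_i\Delta_{kk}f$. Collecting them in $2\eta_{ki}$, we obtain \eqref{e.local}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t.class}}\label{ss.aver}

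Let $X$ be a consistent diffusion with semigroup $(P_t)$.

\medskip\noindent\emph{Step 1: the generator.} A finitely supported signed measure that annihilates $\Pi_n$ is a multiple of the difference of two initial laws with the same $n$-sample. By consistency it annihilates $P_t\Pi_n$. Since $\Pi_n$ is finite-dimensional, $P_t\Pi_n\subseteq\Pi_n$. Path continuity makes this matrix semigroup continuous, so $P_t=\exp(tL)$ on each $\Pi_n$. By the Markov property, $L$ is a diffusion operator of range $0$. By Lemma~\ref{l.ident} and part (a), it remains to show that $L=L^\theta$ for some weak parameter $\theta$.

\medskip\noindent\emph{Step 2: extracting a coefficient.} Let $H=H^m$ be as in Lemma~\ref{l.generic}, with zero diagonal. Write $L\Phi^{n,\varphi}=\Phi^{n,\psi}$ with $\varphi,\psi$ symmetric. Fix $A\in\G_n$ and an \emph{embedding} $x$, that is, a list of distinct vertices with $H[x]=A$. Taking the coefficient of $q^x$ in \eqref{e.local} and dividing by $n!$, we get
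\begin{equation}\label{e.psi}
\begin{aligned}
\psi(A)={}&\sum_{u\ne v}\Big[\gamma_{x_ux_v}\big(\varphi(A^{u\to v,0})-\varphi(A)\big)+\eta_{x_ux_v}\big(\varphi(A^{u\to v,1})-\varphi(A^{u\to v,0})\big)\Big]\\
&+\sum_{u<v}\kappa_{x_ux_v}\big(\varphi(A^{uv})-\varphi(A)\big)+\sum_v\sum_{T}C_{v,T}\int\prod_{u\in T}w^{x_v}_{x_u}(z)\,\lambda_{x_v}(\dd z).
\end{aligned}
\end{equation}
Here $A^{u\to v,e}$ is the result of a resampling event that leaves $uv$ in state $e$, and $T$ runs over the non-empty subsets of $[n]\setminus\{v\}$. The constants $C_{v,T}$ depend only on $A$ and $\varphi$. They are defined by the requirement that $\sum_TC_{v,T}\prod_{u\in T}p_u$ is the expected change of $\varphi$ when the pairs $vu$ flip independently with probabilities $p_u$.

\medskip\noindent\emph{Step 3: averaging.} Define a weak parameter $\theta_m$ as follows. Let $\gamma_e$, $d_{e1}$, $\kappa_e$ be the means of $\gamma_{ij}$, $\eta_{ij}$, $\kappa_{ij}$ over the ordered pairs $i\ne j$ with $H_{ij}=e$. Let $\zeta_e(i,z)$ be the mean of $w^i_j(z)$ over the $j\ne i$ with $H_{ij}=e$. Let $\Lambda$ be the mean over $i$ of the images of $\lambda_i$ under $\zeta(i,\cdot)$, with the origin removed. For a weak parameter put
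\[
\|\theta\|=\sum_e\Big(\gamma_e+d_{e1}+\kappa_e+\int\zeta_e\,\dd\Lambda\Big).
\]
We claim that, as $m\to\infty$,
\begin{equation}\label{e.approx}
\psi(A)=Q_n^{\theta_m}\varphi(A)+o(1)\,\|\theta_m\| .
\end{equation}

Average \eqref{e.psi} over a uniformly chosen embedding $x$. By the extension property, the restriction of $x$ to any subset of $[n]$ is uniform on the embeddings of the corresponding subgraph, up to a factor $1+o(1)$. The rates are non-negative, so this settles the terms with $\gamma$, $\eta$ and $\kappa$. For the last term it suffices to show that, uniformly in $i$ and $z$, with $\zeta=\zeta(i,z)$,
\begin{equation}\label{e.count}
\E\Big[\prod_{u\in T}w^i_{x_u}(z)\Bigm|x_v=i\Big]=\prod_{u\in T}\zeta_{A_{vu}}+o(1)(\zeta_0+\zeta_1).
\end{equation}
Put $g_u(j)=w^i_j(z)\,1\{j\ne i,\,H_{ij}=A_{vu}\}$ and $K_e(j,j')=2\cdot1\{j\ne j',\,H_{jj'}=e\}$. The left-hand side of \eqref{e.count} equals
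\[
(1+o(1))\Big(\frac2m\Big)^{|T|}\sum_{j\in[m]^T}\ \prod_{u\in T}g_u(j_u)\prod_{\{u,u'\}\subseteq T}K_{A_{uu'}}(j_u,j_{u'}).
\]
The matrix with entries $K_e(j,j')-1$ has operator norm $o(m)$, since by the extension property its square has off-diagonal entries $o(m)$. Also $\|g_u\|_2^2\le\|g_u\|_1\le m(\zeta_0+\zeta_1)$. Replace the factors $K_e$ by $1$, one at a time. With the other $|T|-2$ variables fixed, each replacement changes the sum by at most $o(m)\cdot m(\zeta_0+\zeta_1)$. The total error is therefore $o(1)(\zeta_0+\zeta_1)$, and what remains is $(1+o(1))\prod_u\zeta_{A_{vu}}$. This proves \eqref{e.count}, and hence \eqref{e.approx}.

\medskip\noindent\emph{Step 4: the limit.} The matrix $Q_n^\theta$ is a linear function of the numbers $\gamma_e$, $d_{e1}$, $\kappa_e+\int\zeta_e\,\dd\Lambda$ and of finitely many moments of $\Lambda$ of order at least $2$. Given a sequence of weak parameters with bounded norms, pass to a subsequence along which these numbers converge and $\Lambda$ converges vaguely. The moments of order at least $2$ then converge to those of the limit. Any first moment lost at the origin is non-negative, and we add it to $\kappa_e$. This gives a weak parameter to which the subsequence converges, in the sense that the norms and all the matrices $Q_n$ converge.

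Suppose that $\|\theta_m\|\to\infty$. Applying the above to $\theta_m/\|\theta_m\|$ and using \eqref{e.approx}, we get a weak parameter $\theta$ with $\|\theta\|=1$ and $L^\theta=0$. This contradicts Lemma~\ref{l.ident}. So $\|\theta_m\|$ is bounded along a subsequence, and by \eqref{e.approx} a limit point $\theta$ satisfies $L=L^\theta$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for consistent diffusions: state properties}\label{s.state}

Section~\ref{ss.wrong} gives an estimate for the finite chain, Section~\ref{ss.graphemes} proves Theorem~\ref{t.state}, and Section~\ref{ss.cor} proves the corollaries. Constants $C$ depend only on $\theta$.

\subsection{Wrong pairs}\label{ss.wrong}

Fix a pattern $H$. Give each vertex of $G^N_0$ a label from the index set of $H$, and let $v$ copy the label of $u$ whenever it copies the adjacencies of $u$. Call a pair wrong if its state differs from the entry of $H$ given by its labels. Let $N\eps(u)$ be the number of wrong pairs at $u$, and put $\eps=N^{-1}\sum_u\eps(u)$. Write $\mathcal Q$ for the generator of the labelled chain.

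\begin{lemma}[Growth of wrong pairs]\label{l.wrong}
$\mathcal Q\eps\le C$ and $\mathcal Q\eps^2\le C\eps+C/N$.
\end{lemma}

\begin{proof}
When $v$ copies $u$, the value of $\eps$ changes by $\frac2N(\eps(u)-\eps(v))+O(N^{-2})$. The ordered pairs $(u,v)$ and $(v,u)$ resample at the same total rate, so the leading terms cancel in $\mathcal Q\eps$. The sum of the squared changes, weighted by their rates, is at most $C\eps+CN^{-2}$. Edge flips and mutation change at most $CN^2$ pairs per unit time on average, and each such transition changes $\eps$ by at most $2/N$. So they contribute at most $C$ to the drift and $C/N$ to the squared changes.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t.state}}\label{ss.graphemes}

If $d=0$, then $L^\theta$ obeys the product rule by \eqref{e.Ltheta}. Hence $P_t(f^2)=(P_tf)^2$ for $f\in\Pi$, and the process is deterministic.

Let $d\ne0$. Passing to complements if necessary, we may assume that $\gamma_1>0$. Write $X=X^\theta$, start it at $W$, and start $G^N$ at $G(N,W)$. Let $D_k(W)$ be the infimum of $\|W-V\|_1$ over the $\{0,1\}$-valued step functions $V$ with at most $k$ classes. Since $\|W-V\|_1=\int V+\int W(1-2V)$, the function $D_k$ is $k^2$-Lipschitz for $\delta_\square$. As $k\to\infty$ it decreases to
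\[
D(W)=\int_{[0,1]^2}\min(W,1-W),
\]
which vanishes exactly on graphemes.

\medskip\noindent\emph{Step 1: almost every time.} Give the initial vertices distinct labels and take $H=G^N_0$, so that $\eps_0=0$ and $\E\eps_t\le Ct$. Let $p_l$ be the frequency of label $l$, and call $l$ \emph{rare} if $p_l\le1/k$. Let $N^2S$ be the number of ordered pairs $(u,v)$ that are adjacent, have different labels, and are such that the label of $u$ is rare. Consider
\[
Y=\frac1k\sum_l\big(1-\mathrm e^{-kp_l}\big)\in[0,1].
\]
Only resampling between different labels $l,l'$ changes $Y$. The two directions have equal rates, and their increments add up to
\[
-\frac1k\big(\mathrm e^{-kp_l}+\mathrm e^{-kp_{l'}}\big)\big(\mathrm e^{k/N}+\mathrm e^{-k/N}-2\big)\le-\frac{k}{N^2}\big(\mathrm e^{-kp_l}+\mathrm e^{-kp_{l'}}\big).
\]
Hence $\mathcal QY\le-\gamma_1\mathrm e^{-1}kS$, and so $\int_0^\infty\E S_t\,\dd t\le C/k$.

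Fewer than $k$ labels are not rare. Connect them according to $H$, and merge the rare labels into one isolated class. Since the squared frequencies of the rare labels sum to at most $1/k$, this shows that $D_k(G^N_t)\le\eps_t+2S_t+1/k$. Integrate over $[0,\delta]$, let $N\to\infty$, and then let $k\to\infty$. We obtain
\[
\int_0^\delta\E_WD(X_t)\,\dd t\le C\delta^2\qquad\text{for all }W\in\CW,\ \delta>0 .
\]
Split $[0,T]$ into intervals of length $\delta$, use the Markov property, and let $\delta\downarrow0$. It follows that $D(X_t)=0$ almost surely for almost every $t$. Call such times \emph{good}.

\medskip\noindent\emph{Step 2: all times.} Suppose now that $W$ is a grapheme. Let $V$ be a $\{0,1\}$-valued step function with $k$ classes and pattern $H$. Label each initial vertex by the class of its position. Then $\E\eps_0^2\le\E\eps_0\le\|W-V\|_1$ and $D_k(G^N_t)\le\eps_t+1/N$. By Lemma~\ref{l.wrong} and optional stopping, for $\delta\le1$ and $\eta>0$,
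\[
\eta^2\,\PP\Big(\sup_{t\le\delta}\eps_t\ge\eta\Big)\le\E\eps_0^2+C\int_0^\delta\Big(\E\eps_t+\frac1N\Big)\dd t\le C\Big(\|W-V\|_1+\delta^2+\frac1N\Big).
\]
Let $N\to\infty$, use $D\le D_k$, and let $V\to W$ in $L^1$. This gives
\[
\PP_W\Big(\sup_{t\le\delta}D(X_t)>\eta\Big)\le C\delta^2/\eta^2\qquad\text{for every grapheme }W.
\]
Return to an arbitrary initial state, and let $0<s<T$. For small $\delta$, cover $[s,T]$ by $O(T/\delta)$ intervals of length $\delta$ that start at good times. By the Markov property, $\PP(\sup_{s\le t\le T}D(X_t)>\eta)\le CT\delta/\eta^2$. Letting $\delta\downarrow0$ completes the proof. \qed

\subsection{Proof of three corollaries}\label{ss.cor}

\begin{proof}[Proof of Corollary~\ref{c.limits}]
Interlacing two sequences shows that the limit depends only on $W$. Call it $Lf(W)$. Any convergent subsequence of graphs can be completed to a convergent sequence. A diagonal argument then shows that $Lf$ is continuous, and compactness gives $\max_{G\in\G_N}|\mathcal Q_Nf(G)-Lf(G)|\to0$. By \cite[Theorems 3.9.1, 3.9.4 and 3.10.2]{EK86}, chains started from $G_N\to W$ are tight and their limit points have continuous paths. The martingale property passes to the limit by uniform convergence.
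\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.cliques}]
Let $\varphi$ be the indicator that a graph on three vertices has exactly two edges. Then $\mathcal C=\{\Phi^{3,\varphi}=0\}$. If $\mathcal C$ is invariant, then $L^\theta\Phi^{3,\varphi}=0$ on $\mathcal C$. Let $A\in\G_3$ be a union of cliques, and apply (F1) to the pattern obtained from $A$ by putting ones on the diagonal. We get $Q_3^\theta\varphi(A)=0$, so the chain cannot jump from $A$ to a graph with two edges. For $A$ a single edge this forces $d_{00}=\kappa_0=0$. For $A$ a triangle it forces $d_{10}=\kappa_1=0$, and $\zeta_1\in\{0,1\}$ $\Lambda$-a.e. For $A$ empty it forces $\zeta_0=0$ $\Lambda$-a.e.

Conversely, under these conditions the chains preserve unions of cliques, so $\mathcal C$ is invariant by \eqref{e.dual}. On unions of cliques the rate $d_{11}$ has no effect, and the remaining transitions are the stated rules.
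\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.equil}]
Every $\zeta\notin\{(0,0),(1,1)\}$ satisfies $\zeta_0>0,\zeta_1<1$ or $\zeta_0<1,\zeta_1>0$. So, under the hypothesis, the complete graph or the empty graph can be reached from every state of $G^n$. Each chain therefore converges to a unique stationary law. The first two claims follow from \eqref{e.dual} and the compactness of $\CW$. The last claim follows from Theorem~\ref{t.state}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and further thoughts}\label{s.disc}

\subsection{Remarks on the hypotheses}

Our theorems concern processes that are defined on all of $\CW$. On a closed subset other behaviour is possible, as Example~\ref{ex.two} shows. The same holds when the state carries further variables, such as the genealogies in \cite{GHKWa} or the colours in \cite{AHR25}. For modelling, the conclusion is that diffusing connection probabilities in a block model require a restricted state space, further variables, or a generator that does not map subgraph densities to continuous functions.

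\subsection{Outlook on questions and further research}

Theorem~\ref{t.structure} is a necessary condition. We have shown which coefficients actually occur only for range $0$. Three questions are left open.
\begin{itemize}
\item \textbf{General graphons.} Without finite range, does $\Gamma(f,f)(W)$ vanish whenever $\xi\mapsto\partial_\xi f$ is constant? We have proved this only at block graphons.
\item \textbf{Positive range.} Is there an explicit list of all drifts of range $r\ge1$, to accompany \eqref{e.noise}?
\item \textbf{Jumps.} Which consistent processes arise when path continuity is dropped?
\end{itemize}

\appendix
\section{Connection to the literature}\label{s.lit}

\paragraph{Special cases.} Several known models belong to the family of Section~\ref{ss.rules}, up to a change of time scale. Parameters that are not mentioned are zero.
\begin{itemize}
\item $d_{01}=d_{11}$ and $\Lambda=\lambda\delta_{(0,1)}$ give the poaching model with self-employment \cite{GHKWb}.
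\item $d_{01}=d_{11}$ and $\kappa_1>0$ give the split-and-drift chain \cite{BDL19}.
\item $d_{e1}=p$ and $d_{e0}=1-p$ give the graphon diffusions of \cite{FR25}.
\end{itemize}
Theorem~\ref{t.class}(a) extends these constructions by the same method, namely the commutation of the finite chains with sampling \cite{GHKWb,FR25}. The main content of Theorem~\ref{t.class} is part (b). For the poaching model, the grapheme property of the limit is treated in \cite{GHKWb}.

\paragraph{Classification theorems.} The closest earlier result is Crane's L\'evy--It\^o decomposition of exchangeable Feller processes on countable graphs \cite{Cra17}; see also \cite{CK18}. Our edge flips and mutation are his edge-level and vertex-level jumps. He assumes that the \emph{labelled} finite restrictions are Markov chains, and his class contains no diffusive paths. Definition~\ref{d.cons} assumes no labelled process, and the finite chains are part of the conclusion. Polynomial diffusions with a given set of types are characterised in \cite{FL16} on the simplex and in \cite{CLS19} on spaces of probability measures. On $\CW$ there is no given set of types. Theorem~\ref{t.structure} is an analogue of Courr\`ege's theorem \cite{Cou65}, and \eqref{e.dynkin} is Dynkin's characteristic operator.

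\paragraph{Techniques.} Vertex and edge derivatives of subgraph densities go back to Razborov \cite{Raz07}. Linear stability near blow-ups, in terms of flipping a pair and attaching a vertex, is used in extremal graph theory \cite{PST17,LPSS20}. Reading off a partition from a small sample, as in Lemma~\ref{l.stab}, is a device from property testing \cite{GGR98}. Lemma~\ref{l.generic} is a variant of the asymmetry of random graphs \cite{ER63}, and \eqref{e.count} is a version of the counting lemma \cite{Lov12}.

\end{document}
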